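\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\NAE}{\mathrm{NAE}}

\begin{document}

\title{Reconfiguration of Satisfying Assignments and Subset Sums:\\Three Short Proofs from One Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{reconfiguration} problem asks whether two solutions of a combinatorial problem are linked by a chain of small changes, each of which produces another solution. Cardinal, Demaine, Eppstein, Hearn, and Winslow showed that this question is \PSPACE-complete in three settings where finding a solution is easy.

We give short proofs of all three of their theorems. The solutions and the allowed changes are:
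\begin{itemize}
\item satisfying assignments of a planar monotone Not-All-Equal 3-SAT formula, changed one variable at a time;
\item subsets with a prescribed sum of a set of integers written in unary, changed at most three elements at a time;
\item 0-1 solutions of a constant number of linear inequalities with polynomially bounded coefficients, changed one coordinate at a time.
\end{itemize}
Each proof is a direct encoding of the same object, a constraint logic configuration in which some edges are left unoriented. As a by-product, the number of inequalities in the third theorem drops from seventy to nine.
\end{abstract}

\section{Introduction}

The solutions of a combinatorial problem form a graph, in which two solutions are adjacent when they differ by an elementary move. In a \emph{reconfiguration} problem we are given two vertices of this graph and must decide whether they lie in the same component. The graph is usually exponentially large, and the question is often \PSPACE-complete. Early examples are due to Hearn and Demaine~\cite{HD05} for independent sets, to Gopalan et al.~\cite{GKMP09} for Boolean satisfiability, and to Ito et al.~\cite{IDH11} for a range of other problems in \NP. Van den Heuvel~\cite{vdH13} surveys the area.

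Hardness of reconfiguration does not require hardness of the underlying search problem, as is shown by 4-colorings of bipartite graphs~\cite{BC09} and by shortest paths~\cite{B13}. Cardinal, Demaine, Eppstein, Hearn, and Winslow~\cite{CDEHW} added three particularly basic examples: planar monotone Not-All-Equal (NAE) 3-SAT, subset sum with small numbers, and 0-1 programs with a constant number of constraints and small coefficients.

Their proofs take different routes. For NAE 3-SAT, they simulate nondeterministic constraint logic with six node gadgets, chosen according to the signs of the literals, and schedule the flips of the auxiliary variables in these gadgets. For subset sum, they pass through a labeled version of token sliding and then through exact covers of 23-colorable hypergraphs. For 0-1 programs, they extend the exact cover problem to many-way moves and control these moves with additional ``key'' items, using seventy constraints. We know of no later simplification of these proofs.

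Our starting point is that constraint logic is unaffected if edges may be left unoriented. This is a known fact. It appears as the asynchronous constraint logic of Viglietta~\cite{V13} and as the neutral orientations of Osawa, Suzuki, Ito, and Zhou~\cite{OSIZ}. Abrahamsen et al.~\cite{ABB} use it, with two Boolean variables per edge, to prove hardness of reconfiguration for monotone planar 3-SAT (with ordinary clauses, each all positive or all negative).

\paragraph{Our results.}
We reprove the three theorems of~\cite{CDEHW} at full strength. The only results we use without proof are the hardness of planar constraint logic~\cite{HD05}, on which the original proofs also rest, and Savitch's theorem.

In Section~\ref{sec:sat}, we prove the fact about unoriented edges in a slightly sharper form (Lemma~\ref{lem:partial}). The theorem on NAE 3-SAT then needs one clause per edge and at most two per node. There are no cases for signs, and the only auxiliary variables are constants.

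In Section~\ref{sec:subset}, we observe that a partially oriented constraint graph already is an exact cover, and that its moves already are splits and merges. A greedy choice of weights turns it into a subset sum instance, with no tokens and no coloring.

Finally, in Section~\ref{sec:paths}, we show that three inequalities can stand in for any number of constraints on disjoint sets of variables, once each constraint has a slack variable. The constraints of Section~\ref{sec:sat} fall into three such groups, so nine inequalities suffice. This proof uses neither exact covers nor keys.

Ideas that we retain from~\cite{CDEHW} are pointed out where they occur.

\section{Planar NAE 3-SAT Reconfiguration}
\label{sec:sat}

A \emph{monotone NAE 3-SAT formula} is a conjunction of clauses $\NAE(x,y,z)$ on three distinct unnegated variables. Such a clause holds unless $x=y=z$. The formula is \emph{planar} if the bipartite graph joining each clause to its variables is planar. Satisfiability of planar formulas can be tested in polynomial time~\cite{M88}.

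\begin{definition}[Planar Monotone NAE 3-SAT Reconfiguration]
The input is a planar monotone NAE 3-SAT formula and two satisfying assignments. Is there a sequence of satisfying assignments from the first to the second, in which consecutive assignments differ in one variable?
\end{definition}

\begin{theorem}
\label{thm:nae}
Planar Monotone NAE 3-SAT Reconfiguration is \PSPACE-complete.
\end{theorem}

This problem, like the two in the later sections, is in \PSPACE. Indeed, a nondeterministic machine can guess the moves one by one while storing only the current solution, and Savitch's theorem~\cite{S70} applies. From now on we discuss only hardness.

\paragraph{Nondeterministic Constraint Logic.}
A \emph{constraint graph} is a simple cubic graph $G=(V,E)$ whose edges are \emph{red}, of weight 1, or \emph{blue}, of weight 2. Every node is either an \emph{OR node}, with three blue edges, or an \emph{AND node}, with one blue edge and two red edges. A \emph{legal configuration} is an orientation of $G$ in which every node has incoming weight at least 2.

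\begin{definition}[C2C Problem]
The input is a constraint graph and two legal configurations $C_1,C_2$. Is there a sequence of legal configurations from $C_1$ to $C_2$, each obtained from the previous one by reversing one edge?
\end{definition}

\begin{theorem}[Hearn and Demaine~\cite{HD05}]
\label{thm:c2c}
The C2C problem is \PSPACE-complete on planar constraint graphs.
\end{theorem}

\paragraph{Partial configurations.}
A \emph{partial configuration} $X$ gives each node $v$ a set $X(v)$ of incident edges, of total weight at least 2, so that no edge is given to both of its ends. An edge given to neither end is \emph{free}. Two partial configurations differ by a \emph{step} if one is obtained from the other by adding a single edge to a single set $X(v)$. We call $X$ \emph{lean} if $|X(v)|\le 2$ at every OR node.

We view a legal configuration $C$ as a partial configuration without free edges, $C(v)$ being the set of edges that point to $v$. We say that $X$ is \emph{below} $Y$, and $Y$ is \emph{above} $X$, if $X(v)\subseteq Y(v)$ for all $v$. Every partial configuration is below a legal configuration: orient its free edges arbitrarily. It is also above a lean one: free one edge at each OR node that has three.

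For the rest of the paper, fix a planar C2C instance $(G,C_1,C_2)$, and lean partial configurations $X_1$ below $C_1$ and $X_2$ below $C_2$.

\begin{lemma}
\label{lem:partial}
The following are equivalent:
\begin{enumerate}
\item[(a)] $(G,C_1,C_2)$ is a yes-instance of the C2C problem;
\item[(b)] $X_1$ and $X_2$ are connected by steps through lean partial configurations;
\item[(c)] $X_1$ and $X_2$ are connected by steps through partial configurations.
\end{enumerate}
\end{lemma}

The equivalence of (a) and (c) is the known fact mentioned in the introduction~\cite{V13,OSIZ,ABB}. Condition (b) is what lets a single NAE clause represent an OR node.

\begin{proof}
(a)$\Rightarrow$(b). Any two lean $X,Y$ below the same legal configuration $C$ are connected as in (b). Indeed, the sets $C(v)$ are disjoint, so we can treat the nodes one at a time. At an AND node, grow $X(v)$ to $C(v)$, then shrink it to $Y(v)$. At an OR node, shrink $X(v)$ to one edge, exchange this edge if necessary for an edge of $Y(v)$ (adding before deleting), then grow to $Y(v)$.

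If legal configurations $C,C'$ differ in one edge, then freeing that edge leaves each node with either $C(v)$ or $C'(v)$. So some partial configuration, and hence some lean one, is below both. Choose one for each reversal on the way from $C_1$ to $C_2$. This gives a list from $X_1$ to $X_2$ in which consecutive entries are below a common legal configuration, and are therefore connected.

(b)$\Rightarrow$(c) is immediate.

(c)$\Rightarrow$(a). Any two legal configurations above the same $X$ are connected by reversals. Indeed, they differ only in free edges of $X$, and reversing these one at a time keeps the orientation above $X$, hence legal.

If $X,X'$ differ by a step, then a legal configuration above the larger one is above both. Choose one for each step on the way from $X_1$ to $X_2$. This gives a list from $C_1$ to $C_2$ in which consecutive entries are above a common partial configuration, and are therefore connected.
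\end{proof}

Introduce a 0-1 variable $x_{v,e}$ for each node $v$ and each edge $e$ at $v$, equal to 1 when $e\in X(v)$. Partial configurations are then exactly the 0-1 solutions of
\begin{align}
x_{u,e}+x_{v,e}&\le 1 &&\text{for each edge $e=uv$,} \label{eq:edge}\\
x_{v,a}+x_{v,b}+x_{v,c}&\ge 1 &&\text{for each OR node $v$ with edges $a,b,c$,} \label{eq:or}\\
x_{v,a}+x_{v,b}\ge 1,\qquad x_{v,a}+x_{v,c}&\ge 1 &&\text{for each AND node $v$ with blue edge $a$ and red edges $b,c$,} \label{eq:and}
\end{align}
and steps are flips of one variable. Read as clauses, this is the formula of Abrahamsen et al.~\cite{ABB}. The node clauses are attributed in~\cite{CDEHW} to Eisenstat.

\begin{proof}[Proof of Theorem~\ref{thm:nae}]
We obtain constants from the following gadget of~\cite{CDEHW}. Take four new variables, and put an NAE clause on each of the four triples. These clauses hold exactly when two of the variables are 0 and two are 1, so none of the four can ever be flipped. The incidence graph of the gadget is the graph of the cube.

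Replace \eqref{eq:edge}, \eqref{eq:or}, and \eqref{eq:and}, respectively, by
\[
\NAE(x_{u,e},x_{v,e},1),\qquad
\NAE(x_{v,a},x_{v,b},x_{v,c}),\qquad
\NAE(x_{v,a},x_{v,b},0)\wedge\NAE(x_{v,a},x_{v,c},0),
\]
where each occurrence of 0 or 1 is a variable with that value in its own copy of the gadget. The two input assignments are $X_1$ and $X_2$, extended by the same values on the gadgets.

The first and third expressions are equivalent to \eqref{eq:edge} and \eqref{eq:and}. The second is equivalent to \eqref{eq:or} together with $|X(v)|\le 2$. Thus the satisfying assignments with the chosen gadget values are exactly the lean partial configurations, and flips are steps. By Lemma~\ref{lem:partial}(b), the reduction is correct.

To see that the formula is planar, subdivide each edge $e=uv$ of $G$ by three vertices, representing in order $x_{u,e}$, the clause of $e$, and $x_{v,e}$. Let each OR node represent its clause. At each AND node $v$, subdivide the edges to $x_{v,b}$ and $x_{v,c}$ by the two clauses of $v$, and contract the edge to $x_{v,a}$. Finally, attach each cube by a single edge. These operations preserve planarity and produce the incidence graph.
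\end{proof}

\section{Subset Sum Reconfiguration}
\label{sec:subset}

We next turn to subsets with a prescribed sum.

\begin{definition}[3-move Subset Sum Reconfiguration]
The input is a set $S$ of integers, a target $\tau$, and two subsets of $S$ with sum $\tau$. Is there a sequence of subsets with sum $\tau$ from the first to the second, in which consecutive subsets have a symmetric difference of size at most three?
\end{definition}

\begin{theorem}
\label{thm:subset}
3-move Subset Sum Reconfiguration is strongly \PSPACE-complete; that is, it is \PSPACE-complete even when all numbers are written in unary.
\end{theorem}

As in~\cite{CDEHW}, and in Karp's \NP-hardness proof~\cite{K72}, numbers will represent the sets of an exact cover problem. We must make these numbers distinct, and we must also rule out accidental identities $p+q=r$ among them. Only polynomially many equations have to be avoided, so a greedy choice works, as it does for Sidon sequences~\cite{MC44}. We write $w(R)=\sum_{u\in R}w(u)$.

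\begin{lemma}
\label{lem:weights}
Given a family $\mathcal R$ of $m$ nonempty subsets of a finite set $U$, we can compute in polynomial time weights $w:U\to\{1,\dots,(m+1)^3+1\}$ such that, for all $R_1,R_2,R_3\in\mathcal R\cup\{\varnothing\}$,
\[
w(R_1)+w(R_2)=w(R_3)\quad\Longleftrightarrow\quad R_3\text{ is the disjoint union of $R_1$ and $R_2$}.
\]
In particular, taking $R_2=\varnothing$, different members of $\mathcal R$ have different weights.
\end{lemma}

\begin{proof}
A disjoint union satisfies the equation for every $w$. Each other triple gives a nontrivial linear equation in the weights, which we must violate. Choose the weights one at a time, and consider each equation when we reach the last unknown that has a nonzero coefficient in it. At that moment it forbids at most one value. There are at most $(m+1)^3$ equations, so some value is always available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subset}]
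Let $U=V\cup E$, and let $\mathcal R$ consist of
\begin{itemize}
\item the set $\{e\}$, for each edge $e$;
\item the set $\{v\}\cup I$, for each node $v$ and each set $I$ of edges at $v$ of total weight at least 2.
\end{itemize}
The exact covers of $U$, meaning its partitions into members of $\mathcal R$, are precisely the partial configurations: $X$ corresponds to the sets $\{v\}\cup X(v)$ together with the singletons of its free edges.

\paragraph{Output numbers.}
Take $w$ from Lemma~\ref{lem:weights}, and output $S=\{w(R):R\in\mathcal R\}$, the target $\tau=w(U)$, and the two subsets of $S$ given by the exact covers $X_1$ and $X_2$. Since $|\mathcal R|\le 7|V|+|E|$, there are $O(|V|)$ numbers, each of value $O(|V|^3)$. The instance therefore has polynomial length in unary.

\paragraph{Correctness.}
A step replaces $\{v\}\cup I$ and $\{e\}$ by their union, or the reverse, so it is a 3-move.

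Conversely, consider a 3-move that changes an exact cover. The numbers are positive and distinct, so the move trades two numbers for their sum, or the reverse. By Lemma~\ref{lem:weights}, it merges two disjoint members of $\mathcal R$ into their union, or splits a member in two. The result is again an exact cover. The union has at least two elements, so it contains exactly one node. One of its two parts thus contains no node, and is a singleton $\{e\}$. Hence the move is a step.

It follows that the sequences of 3-moves starting at $X_1$ are exactly the sequences of steps, and Lemma~\ref{lem:partial}(c) completes the proof.
\end{proof}

\section{Paths in Hypercubes}
\label{sec:paths}

In the last problem, moves are single flips again, but the constraints are few and global.

\begin{definition}[Constrained Hypercube Path]
The input is a polytope $P=\{y\in\mathbb R^n:Ay\le b\}$, with $A\in\mathbb Z^{d\times n}$ and $b\in\mathbb Z^d$, and two points $s,t\in P\cap\{0,1\}^n$. Is there a sequence of points of $P\cap\{0,1\}^n$ from $s$ to $t$, in which consecutive points differ in one coordinate?
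\end{definition}

The case $d=2$ includes knapsack reconfiguration, which Ito and Demaine~\cite{ID14} proved \NP-hard. Whether that problem is \PSPACE-complete is asked in~\cite{CDEHW}, and we do not settle it. Their hardness theorem is for $d=70$, and we prove it in the following form.

\begin{theorem}
\label{thm:paths}
Constrained Hypercube Path is \PSPACE-complete, even when $d=9$ and all entries of $A$ and $b$ have absolute value $O(n^2)$.
\end{theorem}

From~\cite{CDEHW} we borrow the device of combining a count with two weightings that run in opposite directions. We apply it to the slacks of the constraints \eqref{eq:edge}--\eqref{eq:and}.

\begin{proof}
Write each of these constraints as $f(x)\ge 0$, where $f$ is the difference of its two sides. Divide the functions $f$ into three \emph{groups}: those from \eqref{eq:edge}; those from \eqref{eq:or} and the first inequality of \eqref{eq:and}; and those from the second inequality of \eqref{eq:and}. By inspection:
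\begin{enumerate}
\item[(i)] each variable occurs in at most one function of each group, with coefficient $\pm1$;
\item[(ii)] on a lean partial configuration, each function has value 0 or 1.
\end{enumerate}

\paragraph{Output polytope.}
The coordinates of the hypercube are the variables $x_{v,e}$ and one new variable $z_f$ for each function $f$. For each group $f_1,\dots,f_m$, put $\delta_i=f_i(x)-z_{f_i}$ and impose
\begin{equation}
\label{eq:three}
\sum_{i=1}^m\delta_i\le 1,\qquad
\sum_{i=1}^m i\,\delta_i\ge 0,\qquad
\sum_{i=1}^m (m+1-i)\,\delta_i\ge 0.
\end{equation}
These nine inequalities define $P$. By (i), their coefficients are $O(n)$ and their constant terms are $O(n^2)$.

Call a vertex of the hypercube \emph{good} if, in each group, $\delta=(\delta_1,\dots,\delta_m)$ is zero or one of the standard unit vectors $\mathbf u_1,\dots,\mathbf u_m$. Good vertices lie in $P$. For a lean partial configuration $X$, let $p(X)$ be the point with $x=X$ and $z_f=f(X)$ for all $f$. It is a vertex by (ii), and it is good because every $\delta$ is zero. Set $s=p(X_1)$ and $t=p(X_2)$.

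\paragraph{Hypercube path $\Rightarrow$ steps.}
We claim that a neighbor in $P$ of a good vertex is good. By (i), flipping one coordinate changes the vector $\delta$ of a group by $0$ or $\pm\mathbf u_j$. If the result is neither zero nor a unit vector, it is
\[
\mathbf u_i+\mathbf u_j,\qquad -\mathbf u_j,\qquad\text{or}\qquad \mathbf u_i-\mathbf u_j\ \text{ with } i\ne j.
\]
The first violates the first inequality of \eqref{eq:three}, and the second violates the second. For the third, the last two sums in \eqref{eq:three} are $i-j$ and $j-i$, one of which is negative. This proves the claim.

So every vertex on a path in $P$ from $s$ to $t$ is good. At a good vertex we have $f(x)\ge z_f\ge 0$ for all $f$, so $x$ is a partial configuration. Discarding the coordinates $z_f$ and any repeated points gives condition (c) of Lemma~\ref{lem:partial}.

\paragraph{Steps $\Rightarrow$ hypercube path.}
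Let $X,X'$ be lean and differ by a step. By (i) and (ii), the step changes at most one function in each group, either from 1 to 0 or from 0 to 1. Starting at $p(X)$, flip coordinates one at a time as follows:
\begin{enumerate}
\item Set $z_f$ to 0 for each $f$ that decreases.
\item Flip the variable $x_{v,e}$ in which $X$ and $X'$ differ.
\item Set $z_f$ to 1 for each $f$ that increases.
\end{enumerate}
This ends at $p(X')$. Throughout, $f(x)-z_f$ is 0 or 1 for the functions that change, and 0 for all others, so every vertex visited is good. Thus condition (b) of Lemma~\ref{lem:partial} yields a path in $P$ from $s$ to $t$.

By Lemma~\ref{lem:partial}, such a path exists if and only if $(G,C_1,C_2)$ is a yes-instance.
\end{proof}

\end{document}
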